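# Condensation without percolation in a dimerizing fluid: an exact test of the Wertheim and Bjerrum-Tani-Henderson theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wertheim and Bjerrum-Tani-Henderson theories are known to agree for an ideal mixture of monomers and dimers, and a fluid with clusters of bounded size is not expected to condense. We study single-patch hard spheres carrying a corona of tethered ideal beads, which can form only monomers and dimers. We show that the two theories agree also when intercluster interactions are included. We prove that their common free energy, with the Maxwell construction, is exact in the limit of a large corona, and that it can have a van der Waals loop. Our main result is that in every dimension $d\ge2$ the first-order transition is already present for a finite corona, with finite-range pair interactions. For a suitable patch it persists down to zero temperature. The repulsive reference fluid has no first-order transition at these densities. Wertheim's conjecture that condensation requires large clusters therefore fails in general.

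## I. INTRODUCTION

In patchy colloids the number of bonds per particle can be chosen by design, and with it the size of the clusters that the fluid can form. Two theories are commonly used for such fluids. Wertheim's first-order perturbation theory [1] adds a bonding term to the free energy of a repulsive reference fluid. The Bjerrum-Tani-Henderson (BTH) theory [2] describes a mixture of clusters of at most $n_c$ particles in chemical equilibrium.

Fantoni and Pastore [3] showed that the two theories coincide for $n_c=2$ when the BTH clusters form an ideal gas, and that the BTH equations have a unique solution. They also argued that BTH theory, having no infinite clusters, cannot describe condensation. This agrees with Wertheim's expectation [1] that a fluid with small clusters associates on cooling but has no gas-liquid transition. He conjectured that the transition is tied to the proliferation of arbitrarily large clusters. For hard spheres with identical sites his theory indeed needs more than two sites per particle to give coexistence [4]. More general formal relations between chemical and physical descriptions of association are given in Refs. [5,6].

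There are hints against the conjecture. Phenomenological theory [7] and simulation [8] find that dimerization can drive a fluid-fluid transition when bonded and unbonded particles are assigned different interactions. Two replicas of a dense liquid with a short-range attraction between them form a dimerizing mixture, and have a first-order transition in integral equation theories [9]. These results are not proofs.

Rigorous results on continuum transitions include the infinite-range limit of Lebowitz and Penrose [10] and the finite-range model with four-body forces of Lebowitz, Mazel and Presutti [11]. Recent work treats a modified Kac potential [12], saturated interactions [13] and specially constructed radial potentials [14]. These works do not address the role of the cluster size.

In this work we give a rigorous counterexample to the conjecture with $n_c=2$. The fluid has one component, and its only attraction is a patch that can hold one bond. Each particle carries a corona of beads which the cores repel. A dimer excludes less volume to the beads than two monomers do, so compression favors bonding, and bonding in turn eases compression. We show that both theories capture this feedback exactly for a large corona, and that it produces a true density jump for a finite one.

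Section II introduces the model. Section III compares the two theories and finds their coexistence region. Section IV states the exact results and derives the limiting pressure. Section V proves that the transition occurs at finite range, and Section VI gives final remarks. The reference fluid is treated in the Appendix.

## II. THE MODEL AND ITS THERMODYNAMICS

### A. The pair potential

A molecule in $\mathbb R^d$ has a hard core of diameter $\sigma$ centered at $\mathbf x$, a patch direction, and $k$ point beads at $\mathbf x+\boldsymbol\xi_1,\dots,\mathbf x+\boldsymbol\xi_k$. The tether vectors are a priori independent, with density
$$w_L(\mathbf y)=L^{-d}w(\mathbf y/L),\qquad w=j*j .$$
Here $j$ is a continuous radial probability density supported in $|\mathbf y|\le1/4$, with $j(0)>0$. We define $j_L$ in the same way and put $V=L^d$.

The beads behave as Asakura-Oosawa polymers [15]. They do not interact with each other, but they cannot come within a distance $R>\sigma/2$ of the center of any core, including their own. The tethers exclude no volume. These exclusions and the hard cores define the *reference fluid*.

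The attraction is that of a single Kern-Frenkel patch [16] of half-angle $\theta_0$. Two molecules have energy $-\epsilon_b$ when their patches face each other and the distance of their cores lies in
$$(\sigma,\sigma+W]\ \cup\ (2R,2R+W'],\qquad \sigma+W<2R .$$
The choice $W'=0$ gives the usual square well. With $r_{\max}$ the outer edge of the wells, we require
$$r_{\max}-\sigma+2r_{\max}\sin\theta_0<\sigma. \tag{2.1}$$
Two partners of the same molecule would then overlap, so only monomers and dimers exist. For narrow wells, Eq. (2.1) holds if $W'=0$ and $\theta_0<\pi/6$, or if $R<\sigma$ and $\theta_0$ is small.

Let $B_R$ be the ball of radius $R$. We choose the unit of volume so that $k|B_R|=1$. Let $\delta\in(0,1)$ be the volume common to two such balls at distance $\sigma$, divided by $|B_R|$.

### B. Cluster representation

Expand the Boltzmann factor in the Mayer functions of the attraction. By Eq. (2.1), only products over disjoint pairs survive. Integrating over the patch directions gives an exact representation by three species of clusters:

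| species $i$ | cores $a_i$ | intracluster partition function $z_i$ | excluded volume $b_i$ |
|---|---|---|---|
| 1, monomer | 1 | $1$ | $1$ |
| 2, loose dimer (outer well) | 2 | $\Delta_2/2$ | $2$ |
| 3, tight dimer (inner well) | 2 | $\Delta_3/2$ | $2-\delta$ |

Here $\Delta_i$ is $\chi^2(e^{\beta\epsilon_b}-1)$ times the volume of the corresponding shell, and $\chi$ is the fraction of the sphere covered by the patch. The number $b_i$ is $k$ times the volume that the cluster excludes to a bead, in the limit $W/\sigma\to0$.

Integrating over the beads as well, the grand partition function becomes
$$\Xi=\int e^{-H(\omega)}\,d\lambda(\omega),\qquad H=-k\sum_{\text{cores }\mathbf x}\ln\Big[1-\int_U w_L(\mathbf y-\mathbf x)\,d\mathbf y\Big], \tag{2.2}$$
with $H=\infty$ if two cores overlap. The set $U$ is the union of the balls of radius $R$ around all cores. The measure $\lambda$ is the unnormalized ideal gas weight of cluster configurations $\omega$, with activities $z_ie^{a_i\mu}$ and weight one for the empty configuration. A dimer is located at its midpoint, and its bond vector is uniform in its shell. Energies and $\mu$ are in units of $k_BT$.

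We work on a torus of side $nL$ and put $P_n(\mu)=n^{-d}\ln\Xi$. Each term of $H$ is nonnegative and increases when clusters are added. The partition function with free boundaries is therefore submultiplicative, and $\Xi$ lies between its values for cubes of side $(n-1)L$ and $nL$. Hence $P_n$ converges to a convex function $P$. The pressure is $\beta p=P/V$, and the density of molecules is $\rho(\mu)=P'(\mu)/V$.

By the *large corona limit* we mean any sequence of models with fixed $R/\sigma$ and $\theta_0$ along which
$$k\to\infty,\qquad L\to\infty,\qquad (W+W')/\sigma\to0, \tag{2.3}$$
and the $z_i$ have finite limits, not all zero. A species is *active* if its $z_i$ has a positive limit. A *late* model is one sufficiently far along the sequence. The thermodynamic limit is always taken first.

To include zero temperature we also allow $\Delta_2\to\infty$ at fixed $\Delta_3/\Delta_2$. In that case we absorb $\frac12\ln(\Delta_2/2)$ into $\mu$, so that $z_1\to0$, $z_2=1$ and $z_3=\Delta_3/\Delta_2$.

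## III. BJERRUM-TANI-HENDERSON VS WERTHEIM

### A. Bjerrum-Tani-Henderson theory

Let $r=(r_i)$ be the cluster densities. The BTH free energy density $f(\rho)$ is the minimum of
$$F(r)=\sum_ir_i\big[\ln(r_i/z_i)-1\big]+F_{ex}(r)$$
under the constraint $a\cdot r=\rho$.

In Ref. [3] all clusters are Carnahan-Starling spheres of one diameter. Then $F_{ex}$ depends only on $\sum_ir_i$, and its derivative $\eta_c(8-9\eta_c+3\eta_c^2)/(1-\eta_c)^3$ increases with the cluster packing fraction $\eta_c$. So $F$ is strictly convex, and so is its constrained minimum $f$. This proves that this closure gives no coexistence for any finite $n_c$ and any $z_i$. The obstruction is the convexity of $F_{ex}$, and not the finiteness of $n_c$.

In our model each of the $ka_i$ beads of a cluster of species $i$ must avoid a volume $b_j/k$ around a cluster of species $j$. The intercluster second virial term is therefore
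$$F_{ex}=(a\cdot r)(b\cdot r)=\tfrac12\sum_{i,j}J_{ij}r_ir_j,\qquad J_{ij}=a_ib_j+a_jb_i . \tag{3.1}$$
All the $J_{ij}$ are positive, but the matrix is indefinite. From now on $F$ contains this term, the sums run over the active species, and the $z_i$ in $F$ take their limiting values.

At fixed $\rho$ the term (3.1) is linear in $r$. The cluster concentrations are thus unique at every density, as in Ref. [3].

### B. Wertheim theory

Wertheim theory takes two inputs from the reference fluid. The first is its free energy density, here $\rho(\ln\rho-1)+\rho^2$. The second is its pair distribution function inside the wells. For this we use the Asakura-Oosawa values for beads of density $k\rho$, namely $e^{\delta\rho}$ at contact and $1$ beyond $2R$. The theory then gives
$$f_W=\rho(\ln\rho-1)+\rho^2+\rho\Big(\ln X-\frac X2+\frac12\Big), \tag{3.2}$$
$$X=\frac{2}{1+\sqrt{1+4\rho\Delta(\rho)}},\qquad \Delta(\rho)=\Delta_2+\Delta_3e^{\delta\rho},$$
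where $X$ is the monomer fraction.

To compare with BTH theory, note that $b\cdot r=\rho-\delta r_3$. At fixed $\rho$, $F-\rho^2$ is thus the free energy of an ideal mixture in which $z_3$ is replaced by $z_3e^{\delta\rho}$. Its minimum has $r_1=\rho X$ and $r_2+r_3=\Delta(\rho)r_1^2/2$, and equals $\rho\ln r_1-\sum_ir_i$. This gives
$$f=f_W .$$
The equivalence of Ref. [3] therefore extends to these interacting clusters.

### C. The gas-liquid coexistence

We consider two cases, each with two active species $i$ and $3$:

* **(a)** The usual square well, with $W'=0$ and $\Delta_3$ fixed. Here $i=1$, and we put $G=\ln(\Delta_3/2)$.
* **(b)** The double well at low temperature, with $\Delta_2\to\infty$ and $\Delta_3/\Delta_2$ fixed. Here $i=2$, and we put $G=2\ln(\Delta_3/\Delta_2)$.

In both cases $a_i=b_i=i$, and the law of mass action reads
$$i\ln r_3-2\ln r_i-i\delta\rho=G. \tag{3.3}$$
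The sign of $f''$ is that of the Hessian determinant of $F$. Since $J_{i3}^2-J_{ii}J_{33}=(i\delta)^2$,
$$r_ir_3\det F''=1+J_{ii}r_i+J_{33}r_3-(i\delta)^2r_ir_3. \tag{3.4}$$
The spinodal is therefore the branch of hyperbola
$$r_i=\frac{J_{33}+J_{i3}e^{t}}{(i\delta)^2},\qquad r_3=\frac{J_{ii}+J_{i3}e^{-t}}{(i\delta)^2},\qquad t\in\mathbb R .$$

Let $G(t)$ be the left side of Eq. (3.3) on this curve. We have $(\ln r_3)''\le1/4$, $(\ln r_i)''\ge0$, and
$$i\delta\rho''=\frac{4-\delta}{\delta}\,(ie^t+2e^{-t})>1 .$$
Hence $G(t)$ is strictly concave. It tends to $-\infty$ at both ends, and we call its maximum $G_{\max}$.

Along the curve (3.3), the expression (3.4) is positive for small $\rho$. It is also positive for large $\rho$, where $r_i\to0$. If $G\ge G_{\max}$, it follows that $f$ is strictly convex. If $G<G_{\max}$, the curve crosses the spinodal transversally exactly twice, so $f''<0$ on exactly one interval. Since $f'$ runs from $-\infty$ to $+\infty$, there is then exactly one double tangent. We have shown:

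**Proposition.** *If $G<G_{\max}$, there is a unique $\mu_0$ at which $F(r)-\mu_0\,a\cdot r$ has two global minimizers $r^-$ and $r^+$. Both have positive components and a positive definite Hessian. Their densities satisfy $\rho^-<\rho^+$.*

We call these phases the gas and the liquid. The liquid is the richer in tight dimers.

In case (a) the loop appears above a lower critical temperature. For example, as $\delta\to1$ the critical point has $e^t=(\sqrt{33}-1)/4$ and $\rho=8+\frac32\sqrt{33}$. In case (b), $G$ depends only on the widths and radii of the wells, so the loop survives as $T\to0$.

## IV. COMPARISON WITH THE EXACT THERMODYNAMICS

### A. Results

**Theorem 1.** *In the large corona limit, for every $\mu$,*
$$\beta p(\mu)\longrightarrow\max_{\rho\ge0}\,[\mu\rho-f(\rho)] .$$

Thus both theories, with the Maxwell construction, are asymptotically exact. A kink in a limiting pressure need not be present before the limit, and it is absent at finite $L$ in one dimension. Our main result is the following.

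**Theorem 2.** *Let $d\ge2$, and let $G<G_{\max}$ in case (a) or (b). Every late model has a first-order transition: at some $\mu_c$ the density jumps from $\rho(\mu_c-0)$ to a larger value $\rho(\mu_c+0)$. In the large corona limit,*
$$\mu_c\to\mu_0,\qquad \rho(\mu_c-0)\to\rho^-,\qquad \rho(\mu_c+0)\to\rho^+ .$$

Since the theorem holds along every sequence, it holds whenever the parameters in Eq. (2.3), and $\Delta_2$ in case (b), are beyond fixed thresholds. In case (b), *a single fixed molecule therefore has the transition at all sufficiently low temperatures*.

The transition is caused by the bonds:

**Theorem 3.** *Fix any $\rho_{\max}$. For late models, the density of the reference fluid is a continuous function of $\mu$ as long as it is below $\rho_{\max}$.*

### B. Coarse graining

We coarse grain in the manner of Ref. [10]. Fix $\mu_0$, arbitrary in this section, and put
$$s(r)=\mu_0\,a\cdot r-\sum_ir_i[\ln(r_i/z_i)-1],\qquad p_0=\max_r\,[s(r)-(a\cdot r)(b\cdot r)] .$$
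Let $Z$ bound the total cluster activity for $|\mu-\mu_0|\le1$. Fix $M\ge e^4Z$, larger than $\sum_ir_i$ at every maximizer. The positive constants $C$ and $c$ may change from line to line. They depend only on $d$, $j$, $R/\sigma$, $\mu_0$ and the limiting $z_i$.

Divide the torus into blocks $Q_x$ of side $L$, indexed by *sites* $x\in\mathbb T=(\mathbb Z/n\mathbb Z)^d$. Distances on $\mathbb T$ use the maximum norm, and $y\sim x$ means $|y-x|\le1$. Let $\omega_x$ be the configuration in $Q_x$ and $\lambda_x$ its ideal gas weight. Let $H_x$ be the part of $H$ due to the cores of $\omega_x$, with $H_x=\infty$ if one of them overlaps another core. It depends only on the $\omega_y$ with $y\sim x$.

Divide each block into $q^d$ cubic cells of volume $V_c=V/q^d$. The region excluded by a cluster lies within $3R$ of its position. We call clusters in a cell *separated* if they are more than $6R$ from each other and from the cell boundary.

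A cell is *regular* if it holds at most $MV_c$ active clusters, and these become separated after at most $\eta V_c$ of them are removed. The *profile* $r(\mathbf y)$ equals the vector of active cluster densities on each regular cell, and zero on the other cells. Clusters that are inactive or lie in an irregular cell are called *discarded*. Let $N_x$ count all the molecules in $\omega_x$ and $N'_x$ the discarded ones, with totals $N$ and $N'$. Finally, put
$$S_x=\int_{Q_x}[s(r)-p_0]\,d\mathbf y,\qquad \mathcal H_x=\int_{Q_x}(a\cdot r)\;w_L*(b\cdot r)\,d\mathbf y .$$

**Lemma 1.** *Given $\varepsilon>0$, there are $q$, $\eta$ and $\varepsilon_1>0$ such that the following hold for late models, all $|\mu-\mu_0|\le\varepsilon_1$ and all $n\ge5$.*

1. *The irregular configurations of the active clusters in a cell have total weight at most one, and $\int e^{N'_x-S_x}d\lambda_x\le e^{V(p_0+\varepsilon)}$.*
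2. *$H_x(\omega)\ge\mathcal H_x(\omega)-\varepsilon V$. Moreover $H_x(\omega')\le\mathcal H_x(\omega)+\varepsilon V$ if $\omega'\subset\omega$ has no overlapping cores and contains none of the discarded clusters of the blocks $y\sim x$.*
3. *$P_n\ge V(p_0-\varepsilon)$.*

*Proof.* (1) Place $m\le MV_c$ uniform points in a cell, one after the other. Each falls within $6R$ of the boundary or of an earlier point with conditional probability at most
$$\pi_0=M|B_{6R}|+12dRq/L ,$$
and $\pi_0\to0$. In an irregular cell this happens more than $\eta V_c$ times. Even with an extra factor $e$ per molecule, the irregular weight is therefore at most
$$\sum_{m>MV_c}\frac{(e^2ZV_c)^m}{m!}+e^{e^2ZV_c}\,2^{MV_c}\,\pi_0^{\eta V_c}.$$
The first term is at most $\sum_{m>MV_c}e^{-m}$. The total is less than one for late models.

By $m!\ge(m/e)^m$, the regular configurations with profile $r$ have weight at most $\exp\{V_c[s(r)+C\varepsilon_1]\}$. The inactive species, with their factor $e$ per molecule, contribute $e^{o(V_c)}$. The profile takes only polynomially many values in $V_c$. Summing over them and multiplying over the cells proves (1).

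(2) For the lower bound, keep only a largest separated set of active clusters in each regular cell. This lowers $H_x$ and changes the densities by at most $\eta$. The excluded regions are now disjoint, with volumes $[b_i+o(1)]/k$. Use $-\ln(1-t)\ge t$ in Eq. (2.2), and replace $w_L$ by its average over pairs of cells. Since $w$ is uniformly continuous, the total error is below $\varepsilon V$ for large $q$, small $\eta$ and late models.

For the upper bound, bound the integral over $U$ by the sum over the nondiscarded clusters. This sum is at most $C/k$, so the logarithm can be linearized with relative error $O(1/k)$. The same cell averaging applies.

(3) Let $r$ be a maximizer. Keep only configurations with $\lfloor r_iV_c\rfloor$ separated clusters of each active species in every cell. The weight per cell is at least $(1-\pi_0)^{MV_c}$ times the unconstrained weight for these numbers. By Stirling's formula it is at least $\exp\{V_c[s(r)-C\varepsilon_1-o(1)]\}$. Now apply the upper bound in (2), with a smaller $\varepsilon$. ∎

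As in Ref. [11], we use $w=j*j$ to write the coarse-grained functional as a sum of nonnegative terms. Put $\bar r=j_L*r$ and $\Phi(r)=p_0-s(r)+(a\cdot r)(b\cdot r)\ge0$. The *excess* of a block is
$$e_x=\frac1V\int_{Q_x}\Big\{\Phi(\bar r)+\big[s(\bar r)-j_L*s(r)\big]\Big\}\,d\mathbf y. \tag{4.1}$$
It is nonnegative because $s$ is concave. Since $j$ is even, every profile satisfies
$$V\sum_xe_x=\sum_x(\mathcal H_x-S_x). \tag{4.2}$$
We may thus redistribute the energy as $H=\sum_x\hat H_x$, with
$$\hat H_x=H_x-\mathcal H_x+S_x+Ve_x\ \ge\ S_x+Ve_x-\varepsilon V. \tag{4.3}$$

Equation (4.3) and Lemma 1(1) give
$$\int e^{-H+N'+V\sum_xe_x}\,d\lambda\le e^{Vn^d(p_0+2\varepsilon)}. \tag{4.4}$$
In particular $P_n\le V(p_0+2\varepsilon)$. Together with Lemma 1(3) at $\mu=\mu_0$, this proves Theorem 1.

## V. COEXISTENCE AT FINITE RANGE

From now on $\mu_0$, $r^\pm$ and $\rho^\pm$ are those of the Proposition. The two phases are not related by a symmetry, so we cannot remove a contour by exchanging them. Instead we fill space with random copies of a region, as in Matheron's dead leaves model [17]. This shows that no region can beat the bulk pressure by more than a small boundary term. We then argue by induction on the size of the contours, as is done in Pirogov-Sinai theory [18], but without a cluster expansion.

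### A. The excess is quadratic

Define
$$v_x^\pm=\frac1V\int_{Q_x}|r-r^\pm|^2d\mathbf y,\qquad D_x=\min_\pm\sum_{y\sim x}v_y^\pm .$$
These quantities and $e_x$ are bounded by $C$.

**Lemma 2.** *$e_x\le CD_x$ and $D_x\le C\sum_{y\sim x}e_y$.*

*Proof.* Profiles take values in the compact convex set $\{r\ge0,\ \sum_ir_i\le M\}$. On this set $\Phi(r)\le C|r-r^\pm|^2$, and $s$ lies below its tangent plane at $r^\pm$ by at most $C|r-r^\pm|^2$. For either sign, the integrand of Eq. (4.1) is therefore at most $C\,j_L*|r-r^\pm|^2$. This gives the first bound.

Conversely, $\Phi(\bar r)\ge c\min_\pm|\bar r-r^\pm|^2$ by the Proposition. Since $s$ is uniformly concave, the square bracket in Eq. (4.1) is at least $c\,(j_L*|r|^2-|\bar r|^2)$. So the integrand is at least $c\min_\pm j_L*|r-r^\pm|^2$.

Tile the blocks $y\sim x$ by cubes whose side is a small fixed fraction of $L$, so that $j_L\ge c/V$ between points of equal or touching cubes. The integral of the integrand over one cube is then at least $c\min_\pm\int|r-r^\pm|^2$, the last integral being over that cube and its neighbors.

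If the same sign is optimal for all the cubes, summing gives the second bound. Otherwise two touching cubes have opposite optimal signs. Since $|r-r^+|^2+|r-r^-|^2\ge c$, we then get $\sum_{y\sim x}e_y\ge c$, which suffices because $D_x\le C$. ∎

### B. No region beats the bulk pressure

For a probability law $\nu$ on configurations, let $h=-\langle\ln(d\nu/d\lambda)\rangle$ be its entropy. We use three standard facts: the chain rule, the fact that conditioning lowers the entropy on average, and the Gibbs inequality $h-\langle E\rangle\le\ln\int e^{-E}d\lambda$, valid for any function $E$.

Assume that $h$ and $\langle H\rangle$ are finite. Order the sites, let $h_x$ be the entropy of $\omega_x$ given the earlier blocks, and put
$$g_x=h_x-\langle\hat H_x\rangle .$$
Equation (4.3), the Gibbs inequality for one block, and Lemma 1 give
$$g_x\le P_n+3\varepsilon V-V\langle e_x\rangle. \tag{5.1}$$
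If $\nu$ is the Gibbs measure conditioned on an event $\mathcal E$, then
$$\sum_xg_x=n^dP_n+\ln\mathrm{Prob}(\mathcal E). \tag{5.2}$$

For $A\subset\mathbb T$, let $\partial A$ be the set of sites of $A$ within distance 2 of its complement.

**Lemma 3.** *For every such $\nu$, every nonempty $A$ and either sign,*
$$\sum_{x\in A}g_x\le|A|P_n+CV\Big[\sum_{x\in\partial A}\big(\varepsilon+\langle v_x^\pm\rangle\big)+\frac{|\partial A|}{|A|}\sum_{x\in A}\langle v_x^\pm\rangle\Big].$$

*Proof.* Take independent uniform shifts $t_1,t_2,\dots\in\mathbb T$ and independent samples $\omega^1,\omega^2,\dots$ of $\nu$. For a site $y$, let $\iota(y)$ be the first index with $y-t_\iota\in A$, and put $o(y)=y-t_{\iota(y)}$. Then $o(y)$ is uniform in $A$. Build a configuration $\tilde\omega$ by placing in $Q_y$ the block $o(y)$ of the sample $\omega^{\iota(y)}$.

Fix the shifts for the moment. The samples are independent, and the entropy of any set of blocks of one sample is at least the sum of their $h_x$. Hence
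$$h(\tilde\omega)\ge\sum_yh_{o(y)} .$$

*Repairing the seams.* Let $Y_1$ and $Y_2$ be the sets of sites $y$ such that $\iota$ is not constant within distance 1 and 2 of $y$, respectively. All neighbors of $Y_1$ lie in $Y_2$. In the blocks of $Y_2$, first remove the active clusters of the irregular cells. Then remove the inactive clusters and all clusters within $6R$ of the block boundary. The result $\omega'$ has no overlapping cores.

The first removal lowers the entropy by at most $q^d\ln2$ per block. Indeed, specifying which cells are irregular costs at most this much. Given that information, the removed contents have entropy at most zero, by Lemma 1(1). The second removal lowers the entropy by at most the integrated activity of the removed types of cluster, which is $o(V)$ per block. For late models, therefore,
$$h(\omega')\ge h(\tilde\omega)-\varepsilon V|Y_2| .$$

*The energy.* Apply Eq. (4.2) to the profile of $\tilde\omega$:
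$$H(\omega')=\sum_y\Big[H_y(\omega')+\big(S_y+Ve_y-\mathcal H_y\big)(\tilde\omega)\Big].$$
For $y\notin Y_1$, the bracket is at most $\hat H_{o(y)}(\omega^{\iota(y)})$, because removing clusters lowers $H_y$. For $y\in Y_1$, Lemma 1(2) bounds it by $(S_y+Ve_y)(\tilde\omega)+\varepsilon V$. By Eq. (4.3) and Lemma 2, this is at most
$$\hat H_{o(y)}(\omega^{\iota(y)})+2\varepsilon V+CV\sum_{y'\sim y}v^\pm_{y'}(\tilde\omega).$$
The Gibbs inequality for $\omega'$ now gives
$$n^dP_n\ge\sum_yg_{o(y)}-CV\sum_{y\in Y_2}\psi(o(y)),\qquad \psi(x)=\varepsilon+\langle v_x^\pm\rangle. \tag{5.3}$$

*Averaging over the shifts.* The first sum has mean $(n^d/|A|)\sum_Ag_x$. If $y\in Y_2$, some $y'$ within distance 2 of $y$ has $\iota(y')\ne\iota(y)$. There are two possibilities.

* If $\iota(y)<\iota(y')$, then $o(y)\in\partial A$.
* If $\iota(y')<\iota(y)$, then $o(y')\in\partial A$. This case has probability at most $|\partial A|/|A|$. Given this case, $o(y)$ is determined by later shifts and is still uniform in $A$.

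The mean of $1_{\{y\in Y_2\}}\psi(o(y))$ is thus at most
$$\frac{5^d}{|A|}\Big[\sum_{\partial A}\psi+\frac{|\partial A|}{|A|}\sum_A\psi\Big].$$
Multiplying the average of Eq. (5.3) by $|A|/n^d$ proves the lemma. ∎

### C. Contours

Let $2\delta_0=|r^+-r^-|$. A site $x$ is *good with sign* $\pm$ if $\sum_{y\sim x}v_y^\pm<\delta_0^2$, and *bad* if neither sign works. By the triangle inequality, $v_y^+$ and $v_y^-$ cannot both be below $\delta_0^2$. So the sign is unique, and adjacent good sites have the same sign. We also have
$$v_x^\pm\le D_x\ \text{ at a good site of sign }\pm,\qquad D_x\ge\delta_0^2\ \text{ at a bad site}. \tag{5.4}$$

Fix an integer $K\ge5$, to be chosen below. *Contours* are the connected components, for the adjacency $\sim$, of the set of sites within distance $K$ of a bad site.

Given an integer $\ell\ge1$, and $n$ much larger than $\ell$, call a contour *large* if its diameter is at least $\ell$, and *small* otherwise. Let $\Gamma_\ell$ be the union of the large contours, and $B_0$ the set of bad sites in $\Gamma_\ell$. Let $B_u$ be the set of sites within distance $u$ of $B_0$, so that $B_K=\Gamma_\ell$.

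A small contour can be lifted to $\mathbb Z^d$. Its *filling* is its union with the finite components of its complement. Two fillings are either nested, or disjoint and nonadjacent. No filling meets a large contour, since a connected set inside a filling has diameter less than $\ell$.

For $d\ge2$, the sites outside a filling and adjacent to it form a connected set [19]. This is the only place where the dimension enters. These sites are good, so they share one sign.

We define the *phase* $\tau(x)=\pm$ of each site $x\notin B_0$. Outside all fillings it is the sign of $x$. On a maximal filling it is the sign of the surrounding sites. Adjacent sites of $\mathbb T\setminus B_0$ then have the same phase. We call the triple $(\Gamma_\ell,B_0,\tau)$ the *label* of the configuration.

Fix a small $\kappa>0$. We will derive a contradiction from the following assumption:

> **(A)** For a late model, $P$ is differentiable at some $\mu$ with $|\mu-\mu_0|<\varepsilon_1$, and $\rho^-+2\kappa\le\rho(\mu)\le\rho^+-2\kappa$.

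The parameters are chosen in this order: first $K$, then a small $\alpha$ depending on $K$ and $\kappa$, then $\varepsilon=\alpha/K^d$, and then the model. None of these choices depends on $\ell$ or $n$.

Let $\mathcal T_\ell$ be the event that

* (T1) $\sum_xe_x+N'/V\le4\varepsilon n^d$;
* (T2) $\rho^-+\kappa\le N/(Vn^d)\le\rho^+-\kappa$;
* (T3) $|\Gamma_{\ell'}|\le\alpha e^{-\ell'}n^d$ for all $1\le\ell'<\ell$.

As $n\to\infty$, (T1) has probability tending to one by Eq. (4.4) and Lemma 1(3). The same holds for (T2), by (A) and the Chernoff bound for $N$. Hence $\mathrm{Prob}(\mathcal T_1)\to1$.

On $\mathcal T_\ell$, Lemma 2 and Eq. (5.4) show that there are at most $C\varepsilon n^d$ bad sites. By (T3), the fillings cover at most $\sum_{\ell'<\ell}(\ell'+1)^d|\Gamma_{\ell'}|\le C\alpha n^d$ sites. Consequently
$$|\Gamma_\ell|+\sum_{x\notin B_0}v_x^{\tau(x)}\le C\alpha n^d. \tag{5.5}$$
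Since $N_x=\int_{Q_x}a\cdot r\,d\mathbf y+N'_x$, the Cauchy-Schwarz inequality gives
$$\sum_{x\notin B_0}\big|N_x/V-\rho^{\tau(x)}\big|+\sum_{x\in B_0}N_x/V\le C\sqrt\alpha\,n^d. \tag{5.6}$$
Compare this with (T2). For small $\alpha$, each phase must occupy at least $c\kappa n^d$ sites outside $\Gamma_\ell$. In particular $B_0$ is not empty.

For $2\le u\le K-3$, let $A_\pm$ be the set of sites of phase $\pm$ outside $B_u$. The sets $A_+$, $A_-$ and $B_u$ partition $\mathbb T$. A path of two steps starting in $A_\pm$ avoids $B_0$, so it cannot change phase. Therefore
$$|A_\pm|\ge c\kappa n^d,\qquad \partial A_\pm\subset B_{u+2}\setminus B_u\subset\Gamma_\ell. \tag{5.7}$$

### D. The Peierls estimate

**Lemma 4.** *Assume (A). Let $\mathcal E$ be the event that $\mathcal T_\ell$ holds and the label takes a given value, with $|\Gamma_\ell|=m$. Then*
$$\mathrm{Prob}(\mathcal E)\le\exp(-cVm/K^d).$$

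*Proof.* Condition the Gibbs measure on $\mathcal E$, and put $E_u=\sum_{x\in B_u}\langle e_x\rangle$. Lemma 2 and Eq. (5.4) give
$$E_1\ge c|B_0|\ge cm/K^d,\qquad E_K\le CK^d|B_0| .$$

Given $\gamma>0$, if $K$ is large enough there is a $u$ with $2\le u\le K-3$ and
$$E_{u+3}-E_{u-1}\le\gamma E_{u-1}.$$
Otherwise $E_K/E_1$ would grow exponentially in $K$, whereas it is at most $CK^d$. Define $A_\pm$ with this $u$.

The sites of $\partial A_\pm$ lie in $\Gamma_\ell\setminus B_0$, so they are good with sign $\pm$. Their neighbors lie in $B_{u+3}\setminus B_{u-1}$. Lemma 2 and Eq. (5.4) thus yield
$$\sum_{x\in\partial A_\pm}\langle v_x^\pm\rangle\le C\gamma E_u .$$
By Eqs. (5.5) and (5.7), the average of $\langle v_x^\pm\rangle$ over $A_\pm$ is at most $C\alpha/\kappa$.

Now use Eq. (5.1) on $B_u$ and Lemma 3 on $A_+$ and $A_-$. The terms proportional to $P_n$ add up to $n^dP_n$ and cancel in Eq. (5.2). What remains is
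$$\ln\mathrm{Prob}(\mathcal E)\le-VE_u+CV\big(\gamma E_u+\varepsilon m+\alpha m/\kappa\big).$$
Choose $\gamma$ with $C\gamma\le1/2$, which fixes $K$. Since $E_u\ge cm/K^d$, the lemma follows for small $\alpha$. ∎

We next count the labels with $|\Gamma_\ell|=m>\alpha e^{-\ell}n^d$. There are at most $m/\ell$ large contours. One root site for each can be chosen in at most
$$(e\,n^d\ell/m)^{m/\ell}\le(e^3/\alpha)^m$$
ways. Given the roots, there are at most $C^m$ choices of connected sets of total size $m$.

Given $\Gamma_\ell$, there are at most $3^m$ choices of $(B_0,\tau)$. This is because every component of $\mathbb T\setminus B_0$ meets $\Gamma_\ell$, and $\tau$ is constant on each component. Lemma 4 therefore gives
$$\mathrm{Prob}(\mathcal T_\ell\setminus\mathcal T_{\ell+1})\le\sum_{m>\alpha e^{-\ell}n^d}\Big(\frac C\alpha\,e^{-cV/K^d}\Big)^m .$$
For a late model the ratio of this series is below $1/2$, whatever the value of $\ell$. The sum then vanishes as $n\to\infty$. By induction,
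$$\lim_{n\to\infty}\mathrm{Prob}(\mathcal T_\ell)=1\quad\text{for every }\ell. \tag{5.8}$$

### E. The density jump

Write $o_\ell$ for any quantity that vanishes when first $n\to\infty$ and then $\ell\to\infty$, for the fixed model.

The number of labels with $|\Gamma_\ell|\le\alpha e^{-\ell}n^d$ is at most
$$\sum_{m\le\alpha e^{-\ell}n^d}\binom{n^d}{m}3^m=\exp(o_\ell\,n^d).$$
By Eq. (5.8) for $\ell+1$, the event $\mathcal E$ of one such label has probability at least $\exp(-o_\ell n^d)$. Condition on this event and take $u=2$.

Choose $t>0$ with $\mu+t<\mu_0+\varepsilon_1$. Raising the chemical potential by $t$, with the law $\nu$ unchanged, multiplies $\lambda_x$ by $e^{tN_x}$. It therefore adds $t\langle N_x\rangle$ to $g_x$.

Apply Lemma 3 to $A_+$ at $\mu+t$ and to $A_-$ at $\mu$, and apply Eq. (5.1) to $B_2$. All the error terms are at most $CV|\Gamma_\ell|=o_\ell n^d$. Equation (5.2) gives
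$$t\sum_{x\in A_+}\langle N_x\rangle\le|A_+|\,\big[P_n(\mu+t)-P_n(\mu)\big]+o_\ell\,n^d .$$
By Eqs. (5.6) and (5.7), the left side is at least $tV|A_+|(\rho^+-C\sqrt\alpha/\kappa)$. Divide by $tV|A_+|$, and let $n\to\infty$, then $\ell\to\infty$, then $t\to0$. We obtain
$$\rho(\mu)\ge\rho^+-C\sqrt\alpha/\kappa .$$
For small $\alpha$ this contradicts (A).

Thus, for late models, no point of differentiability in $|\mu-\mu_0|<\varepsilon_1$ has its density in $[\rho^-+2\kappa,\rho^+-2\kappa]$. By Theorem 1 and convexity, the density is below $\rho^-$ at $\mu_0-\varepsilon_1/2$ and above $\rho^+$ at $\mu_0+\varepsilon_1/2$. The density is monotone and the points of differentiability are dense. So it crosses the whole forbidden interval in a single jump, at some $\mu_c$.

Finally, Theorem 1 at $\mu_0\pm t$, with $t$ arbitrarily small, gives $\mu_c\to\mu_0$. It also gives $\liminf\rho(\mu_c-0)\ge\rho^-$ and $\limsup\rho(\mu_c+0)\le\rho^+$. Since $\kappa$ is arbitrary, Theorem 2 follows. ∎

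## VI. CONCLUSIONS

For single-patch particles with a large corona, Wertheim theory coincides with BTH theory including intercluster interactions, and both give the exact limiting pressure. Their van der Waals loop corresponds to a true first-order transition at finite range in every dimension $d\ge2$. The transition is absent from the reference fluid, and no molecule ever has more than one bond.

Percolation of bonds is therefore not necessary for condensation, and a cluster theory with $n_c=2$ can describe condensation correctly. The failure found in Ref. [3] belongs to the closure in which all clusters have one diameter.

The counterexample has limits. It uses flexible molecules with nonadditive exclusions, and it does not decide Wertheim's conjecture for bare rigid spheres. Both phases are far from ideal, since their coronas interpenetrate strongly. We have not estimated the thresholds on $k$ and $L$, and those given by the proof are very large. The critical point has been located only in the limiting theory.

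## APPENDIX: THE REFERENCE FLUID

We prove Theorem 3 with the spectral gap argument of Kondratiev, Kuna and Ohlerich [20]; see also Ref. [21]. We repeat it for molecules with internal coordinates.

Write $1=(\mathbf x_1,\boldsymbol\xi_1,\dots,\boldsymbol\xi_k)$, and let $d1$ be Lebesgue measure times the a priori law of the tethers. Let $\Theta(12)$ be the indicator that molecules 1 and 2 violate an exclusion. We first show that, as an operator on $L^2(d1)$,
$$\Theta\ge-\gamma_0,\qquad \gamma_0\to0, \tag{A1}$$
uniformly in $n$.

Let $Y(12)$ count the beads of either molecule that lie within $R$ of the core of the other. Then $\Theta=Y-(Y-1)_++\Theta'$, where $\Theta'$ is the indicator that the cores overlap and $Y=0$. The norm of $\Theta'$ is at most $|B_\sigma|=O(1/k)$.

At fixed core positions, $Y$ is a sum of independent indicators whose total mean is at most $C/V$. Its mean $Y(Y-1)$ is thus at most $C/V$ times its mean $Y$. Also $\int Y\,d\mathbf x_2=2$ for all tether vectors. So $T=\int(Y-1)_+\,d\mathbf x_2$ is at most 2 and has mean $O(1/V)$. Young's inequality in the positions and the Cauchy-Schwarz inequality in the tethers bound the norm of $(Y-1)_+$ by the root mean square of $T$. This is $O(V^{-1/2})$.

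For $Y$ itself we use Fourier modes $\mathbf p$ of the core position. The sum $\sum_ae^{-i\mathbf p\cdot\boldsymbol\xi_a}$ has mean $k\hat w_L(\mathbf p)$ and variance at most $k$. Since $|\hat1_{B_R}|\le1/k$, in each mode
$$Y\ge2\min\{0,\;k\hat1_{B_R}(\mathbf p)\,\hat w_L(\mathbf p)\}-2k^{-1/2}.$$
We have $\hat w_L=\hat j_L^2\ge0$, and $\hat1_{B_R}\ge0$ for $|\mathbf p|R\le\pi/2$. For the remaining modes $\hat w_L\to0$ uniformly, because $L/R\to\infty$. This proves Eq. (A1).

Now let $\omega$ be a configuration of molecules, and put $z=e^\mu$. Let $\zeta_1(\omega)$ equal $z$ if molecule 1 can be added to $\omega$, and zero otherwise. Put $\nabla_1\varphi=\varphi(\omega\cup1)-\varphi(\omega)$. The birth and death generator
$$\mathcal L\varphi=\int\zeta_1\nabla_1\varphi\,d1+\sum_{1\in\omega}\big[\varphi(\omega\setminus1)-\varphi(\omega)\big]$$
is self-adjoint for the Gibbs measure, with Dirichlet form $\mathcal D(\varphi)=\langle\int\zeta_1(\nabla_1\varphi)^2d1\rangle$. It is bounded, because the hard cores bound $N$, and its kernel consists of the constants.

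Use $\zeta_2(\omega\cup1)=\zeta_2(\omega)(1-\Theta)$ and the identity $\langle\sum_{1\in\omega}\varphi(1,\omega\setminus1)\rangle=\langle\int\zeta_1\varphi(1,\omega)\,d1\rangle$. Expanding $\langle(\mathcal L\varphi)^2\rangle=-\langle\int\zeta_1\nabla_1\varphi\,\nabla_1\mathcal L\varphi\,d1\rangle$ then gives
$$\langle(\mathcal L\varphi)^2\rangle=\mathcal D(\varphi)+\Big\langle\iint\zeta_1\zeta_2\big[\Theta\,\nabla_1\varphi\nabla_2\varphi+(1-\Theta)(\nabla_1\nabla_2\varphi)^2\big]\,d1\,d2\Big\rangle .$$
By Eq. (A1), the right side is at least $(1-\gamma_0z)\mathcal D(\varphi)$. The spectral gap is therefore at least $1-\gamma_0z$.

For $z\le1/(2\gamma_0)$ this gives $\mathrm{Var}\,N\le2\mathcal D(N)=2\langle N\rangle$. Hence $0\le P_n''\le2P_n'\le2zV$ uniformly in $n$, and $P$ is continuously differentiable in this range.

By Theorem 1, the reference density converges to the solution of $\rho e^{2\rho}=z$. Since $\gamma_0\to0$, for late models the range of activities just treated covers all densities below $\rho_{\max}$. ∎

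## References

1. M. S. Wertheim, J. Stat. Phys. **35**, 19 (1984); **35**, 35 (1984).
2. N. Bjerrum, Kgl. Dan. Vidensk. Selsk. Mat.-fys. Medd. **7**, 1 (1926); A. Tani and D. Henderson, J. Chem. Phys. **79**, 2390 (1983).
3. R. Fantoni and G. Pastore, J. Chem. Phys. **141**, 074108 (2014); arXiv:1408.0031.
4. R. Fantoni and G. Pastore, Mol. Phys. **113**, 2593 (2015); arXiv:1505.06753.
5. E. M. Hendriks, J. Walsh and A. R. D. van Bergen, J. Stat. Phys. **87**, 1287 (1997).
6. M. E. Fisher and D. M. Zuckerman, arXiv:physics/9805016.
7. M. A. Anisimov *et al.*, Phys. Rev. X **8**, 011004 (2018).
8. N. A. Shumovskyi and S. V. Buldyrev, *Generic maximum-valence model for fluid polyamorphism*, arXiv:2210.01968.
9. M. Cardenas, S. Franz and G. Parisi, J. Phys. A **31**, L163 (1998); J.-M. Bomont, J.-P. Hansen and G. Pastore, J. Chem. Phys. **141**, 174505 (2014).
10. J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).
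11. J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. **94**, 955 (1999).
12. Q. He, I. Jauslin, J. Lebowitz and R. Peled, arXiv:2510.24825.
13. D. Dereudre and C. Renaud-Chan, arXiv:2602.11078.
14. OpenAI, *A continuum temperature singularity for a radial pair potential* and *A radial continuum phase transition with algebraic decay*, preprints (2026), github.com/openai/math.
15. S. Asakura and F. Oosawa, J. Chem. Phys. **22**, 1255 (1954).
16. N. Kern and D. Frenkel, J. Chem. Phys. **118**, 9882 (2003).
17. See C. Bordenave, Y. Gousseau and F. Roueff, Adv. Appl. Probab. **38**, 31 (2006).
18. M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).
19. Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
20. Yu. Kondratiev, T. Kuna and N. Ohlerich, Electron. J. Probab. **18**, no. 42 (2013).
21. A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, arXiv:2606.28009.
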